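\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\pmu}{\partial_\mu}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ts}{\textup{(T$_s$)}}

\title{Weak propagation of chaos under optimal smoothness and moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu_T$ be the marginal law of a McKean--Vlasov SDE on $\R^d$, with a possibly degenerate and unbounded diffusion coefficient, and let $\mu^N_T$ be the empirical measure of its particle approximation. Suppose that the coefficients and a functional $\Phi$ have H\"older smoothness $s>1$ in space and measure. For $s>2d/(d+2)$ we prove that
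\[
\E\Phi(\mu^N_T)-\Phi(\mu_T)=\sum_{1\le j<s/2}\frac{C_j}{N^j}+O(N^{-s/2})
\]
under a tail condition on the initial law. The remainder is optimal and the tail condition is necessary. In particular, a remainder $O(N^{-k})$ requires exactly $2k$ derivatives and $k+1$ moments. The optimal rate becomes $N^{-s/2}\log N$ at $s=2d/(d+2)$ and $N^{1-s-s/d}$ below that value. The expansion is obtained by differentiating a finite particle system with respect to the weights of its particles.
\end{abstract}

\section{Introduction}

This paper determines how much smoothness and integrability are needed to expand the bias of a mean-field particle approximation in powers of $1/N$. Given $\xi\in L^2$ and an independent $d$-dimensional Brownian motion $W$, consider
\begin{equation}\label{mkv}
dX_t=b(X_t,\mu_t)\,dt+\sigma(X_t,\mu_t)\,dW_t,\qquad X_0=\xi,\qquad \mu_t=\mathrm{Law}(X_t).
\end{equation}
The associated particle system, driven by independent copies $\omega_i=(\xi_i,W^i)$ of $(\xi,W)$, is
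\begin{equation}\label{ps}
dX^i_t=b(X^i_t,\mu^N_t)\,dt+\sigma(X^i_t,\mu^N_t)\,dW^i_t,\qquad X^i_0=\xi_i,\qquad \mu^N_t=\frac1N\sum_{i=1}^N\delta_{X^i_t}.
\end{equation}
For $\Phi:\cP_2(\R^d)\to\R$, the weak error is $\cE_N=\E\Phi(\mu^N_T)-\Phi(\mu_T)$. The choice $b=\sigma=0$ gives the static case of i.i.d.\ samples.

Chassagneux, Szpruch and Tse \cite[Th.~2.17]{CST} proved that
\begin{equation}\label{cst}
\cE_N=\sum_{j=1}^{k-1}\frac{C_j}{N^j}+O(N^{-k})
\end{equation}
under three hypotheses: $\sigma$ is bounded, $\E|\xi|^{2k+1}<\infty$, and $b,\sigma,\Phi\in\cM_{2k+1}$. Here $\cM_n$ is the class of functions whose mixed spatial and Lions derivatives of orders $1,\dots,n$ are bounded and Lipschitz, with the distance $W_2$ on measures. For $k\le2$, their intermediate results allow $2k$ in place of $2k+1$. They also note that the bound on $\sigma$ could be traded for further integrability conditions.

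Later work has mostly exploited additional structure. Weak errors of first order are known for uniformly elliptic equations with H\"older coefficients \cite{CF}, and uniformly in time on the torus \cite{DT}. Higher-order results for pairwise interactions and additive noise appear in \cite{HR,BD}, and \cite{BS} contains a time-uniform expansion of low order. In \cite{HHT}, the rate $1/N$ is derived from the flow of the particle system, without a master equation. Arnese and Lacker \cite{AL} use the expansion of \cite{CST} to obtain sharp entropy bounds, and show that Lipschitz dependence on the measure does not give dimension-free rates. To our knowledge, \cite{CST} has remained the best result of arbitrary order for general, possibly degenerate coefficients.

We work with a H\"older scale $\cC^s$, $s>1$, for which $\cM_n\subset\cC^n$ (Definition \ref{def}). Throughout the paper,
\[
r=\lceil s\rceil-1,\qquad \alpha=s-r\in(0,1],\qquad k=\lceil s/2\rceil,
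\]
and
\begin{equation}\label{eps}
\eps_N=N^{-s/2}\sum_{j\ge0:\,2^{jd}\le N}2^{j(d-s-sd/2)}\asymp
\begin{cases}
N^{-s/2},& s>2d/(d+2),\\
N^{-s/2}\log(2N),& s=2d/(d+2),\\
N^{1-s-s/d},& s<2d/(d+2).
\end{cases}
\end{equation}
Our condition on the initial law is
\begin{equation}\tag{T$_s$}
\begin{cases}
\sup_{R\ge1}R^{s/2-k}\,\E(|\xi|\wedge R)^{k+1}<\infty,& s\ge2,\\[3pt]
\int_0^\infty t^{s-1}\,\bP(|\xi|>t)^{s/2}\,dt<\infty,& 1<s<2.
\end{cases}
\end{equation}
For $s=2k$ it says that $\E|\xi|^{k+1}<\infty$. For the other $s>2$ it says that $\bP(|\xi|>t)=O(t^{-1-s/2})$. For $s<2$ it follows from any moment of order above $2$.

The main result, Theorem \ref{main}, states that if $b,\sigma,\Phi\in\cC^s$ and \Ts{} holds, then
\begin{equation}\label{exp}
\Big|\cE_N-\sum_{j=1}^{k-1}\frac{C_j}{N^j}\Big|\le C\eps_N\qquad\text{for all }N\ge1.
\end{equation}
No bound on $\sigma$ is assumed. Thus \eqref{cst} holds with $2k$ derivatives and $k+1$ moments. Under the original hypotheses of \cite{CST}, we gain one more term and the remainder $O(N^{-k-1/2})$. Theorem \ref{opt} shows that $\eps_N$ is optimal for every $s>1$ and $d\ge1$, that \Ts{} is necessary for the remainder $O(N^{-s/2})$, and that \eqref{cst} fails in $\cM_{2k-1}$. These are statements about the whole class of equations; ellipticity, for instance, can lower the requirements. When $s\le2d/(d+2)$, we do not claim that \Ts{} is the weakest condition giving the slower rate $\eps_N$.

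For $s\ge2$, we draw the $N$ particles from a much larger reservoir of $M$ particles and record the draw as a vector of weights. This vector is a sum of independent terms, and the expected output depends smoothly on it in an $\ell^1$ norm, uniformly in $M$. It remains to expand a smooth function of such a sum, although the $\ell^1$ norm of its fluctuations does not tend to zero. The remainder estimates of \cite{ZLZ,CK} for Hilbert and Banach spaces involve that norm, so we prove one that does not (Theorem \ref{static}). For $s<2$ we use a martingale on dyadic partitions and linearise the synchronous coupling.

Several ingredients have precedents. Viewing a particle system as a function of the empirical measure of its inputs goes back to Tanaka \cite{Ta}. Expansions of symmetric functions of weights are due to G\"otze \cite{Go}. The one-at-a-time replacement is Lindeberg's, and the dyadic partitions are those of \cite{DSS,FG}. For sharp H\"older remainders for scalar sample means, see \cite{Vo}.

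\subsection{Romberg extrapolation and ensembles of particles}

Let $s\ge2$. As in \cite[Sec.~1.1]{CST}, set $\vartheta_m=(-1)^{k-m}m^k/(m!(k-m)!)$ and average $M$ independent copies of $\sum_{m=1}^k\vartheta_m\Phi(\mu_T^{mN})$. The $\vartheta_m$ sum to one and cancel $N^{-1},\dots,N^{-(k-1)}$, so the bias is $O(N^{-s/2})$. By \eqref{infl} below and the Efron--Stein inequality, the variance is $O(1/(MN))$. With $N\asymp\epsilon^{-2/s}$ and $M\asymp\epsilon^{-2}/N$, the mean-square error is $O(\epsilon^2)$ and the number of interactions is $MN^2\asymp\epsilon^{-2-2/s}$. For data in $\cM_{2k+1}$, this lowers the exponent $2+1/k$ of \cite{CST} to $2+2/(2k+1)$.

\paragraph{Notations.}
\begin{itemize}
\item $|\cdot|$ is the Euclidean norm, $\|\cdot\|$ the $\ell^1$ norm on $\R^M$, and $\|\cdot\|_q$ the norm of $L^q(\Omega)$. We write $\cP_2=\cP_2(\R^d)$, and $W_1,W_2$ for the Wasserstein distances.
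\item On $\R^M$, $e_p$ is a basis vector and $\partial^a$ is a partial derivative of order $|a|$.
\item Unless stated otherwise, $C$ depends only on $s,d,T$, the $\cC^s$ norms of $b,\sigma,\Phi$, and the law of $\xi$.
\end{itemize}

\section{Method of weak error expansion}

\subsection{Calculus on the space of measures}

Call a continuous function $f:\R^{d'}\times\cP_2\to\R$, $d'\ge0$, \emph{differentiable} if $\partial_zf$ exists and is continuous, and
\begin{equation}\label{lfd}
f(z,\nu)-f(z,\mu)=\int_0^1\!\!\int\frac{\delta f}{\delta m}\big(z,\mu+\tau(\nu-\mu),v\big)\,(\nu-\mu)(dv)\,d\tau
\end{equation}
for a continuous function $\frac{\delta f}{\delta m}$ which vanishes at $v=0$ and has a bounded continuous gradient $\pmu f:=\partial_v\frac{\delta f}{\delta m}$. The coordinates of $\partial_zf$ and $\pmu f$ are the derivatives of order one. Each is again a function of a Euclidean variable and a measure, so iteration defines derivatives of every order.

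\begin{definition}\label{def}
We write $f\in\cC^s$ if all derivatives of orders $1,\dots,r$ exist and are bounded, and each derivative $g$ of order $r$ satisfies
\[
|g(z,\mu)-g(z',\mu')|\le C\big(|z-z'|+W_1(\mu,\mu')\big)^\alpha .
\]
The $\cC^s$ norm is the maximum of these bounds, these constants and $|f(0,\delta_0)|$. Vector-valued functions are treated coordinatewise.
\end{definition}

\begin{lemma}\label{calc}
\begin{enumerate}
\item[(i)] A function in $\cC^s$ is Lipschitz, and its derivatives of orders $1,\dots,r$ are $\alpha$-H\"older, for $|\cdot|+W_1$.
\item[(ii)] Let $g$ be differentiable. Let $z$, $x_1,\dots,x_M$ and a probability vector $w$ be $C^1$ functions of a real parameter, and put $\mu=\sum_iw_i\delta_{x_i}$. Then
\begin{equation}\label{chain}
\partial[g(z,\mu)]=\partial_zg\cdot\partial z+\sum_iw_i\,\pmu g(z,\mu,x_i)\cdot\partial x_i+\sum_i\partial w_i\int_0^1\pmu g(z,\mu,\tau x_i)\cdot x_i\,d\tau .
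\end{equation}
\item[(iii)] $\cM_n\subset\cC^n$ for $n\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{lfd} and Kantorovich duality, a bound on $\pmu g$ is a $W_1$-Lipschitz constant of $g$. Bounded Lipschitz functions are H\"older, and (i) follows.

For (ii), insert two such measures in \eqref{lfd}. With $\psi=\frac{\delta g}{\delta m}$, the inner integral is
\[
\sum_i w_i'\big(\psi(x_i')-\psi(x_i)\big)+\sum_i(w_i'-w_i)\psi(x_i).
\]
Pass to the limit in the difference quotient and use $\psi(v)=\int_0^1\pmu g(z,\mu,\tau v)\cdot v\,d\tau$.

For (iii), a function with a bounded Lipschitz Lions derivative satisfies \eqref{lfd}; see \cite[Vol.~I, Sec.~5.4]{CD}. Differentiating \eqref{lfd} in $z$ shows that $\pmu$ commutes with spatial derivatives, so our derivatives are those of \cite{CST}. The derivatives of order $n-1$ have bounded derivatives and are therefore Lipschitz for $|\cdot|+W_1$.
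\end{proof}

In particular, \eqref{mkv} and \eqref{ps} have unique strong solutions when $b,\sigma\in\cC^s$.

\subsection{Weak error expansion for sums of independent vectors}

The point of the next estimate is that its constant does not depend on the dimension $M$.

\begin{theorem}[Static case]\label{static}
Let $s\ge2$, and let $f\in C^r(\R_+^M)$ satisfy $|\partial^af(u)-\partial^af(u')|\le\|u-u'\|^\alpha$ for $|a|=r$. Let $Y_1,\dots,Y_N$ be independent bounded random vectors in $\R^M_+$, with $S=\sum_iY_i$ and $Z_i=Y_i-\E Y_i$. Suppose that $\rho>0$ satisfies
\[
\sum_i\E\|Z_i\|^2\le\rho^2,\qquad\sum_i\E\|Z_i\|^s\le\rho^s .
\]
If $P$ is the Taylor polynomial of $f$ of degree $r$ at $\E S$, then
\[
|\E f(S)-\E P(S)|\le C\rho^s,
\]
where $C$ depends only on $s$.
\end{theorem}

\begin{proof}
After subtracting $P$, we may assume that $f$ and its derivatives up to order $r$ vanish at $\E S$. Put $S_n=\E S+Z_1+\dots+Z_n\in\R_+^M$ and
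\[
A_j=\max_{n\le N}\max_{|a|=j}|\E\,\partial^af(S_n)|.
\]
H\"older's inequality gives $\sum_i\E\|Z_i\|^t\le\rho^t$ for $2\le t\le s$. Since the norm is $\ell^1$, Taylor's formula gives:

\smallskip
$(*)$ for $|a|=j\le r$, the value $\partial^af(u+z)$ differs by at most $\|z\|^{s-j}$ from the Taylor polynomial of $\partial^af$ of degree $r-j$ at $u$.
\smallskip

\noindent We prove $A_j\le C\rho^{s-j}$ for $j\in\{0\}\cup\{2,\dots,r\}$ by downward induction.

\emph{Case 1: $\beta:=s-j<2$.} Then $j\ge2$ and $r-j\le1$. Write $\partial^af=\partial_p\partial_qg$, where $g$ is a derivative of order $j-2$. Define
\[
\Delta_pg(u)=\frac{-3g(u)+4g(u+\rho e_p)-g(u+2\rho e_p)}{2\rho},\qquad H=\Delta_p\Delta_qg .
\]
On polynomials, $\Delta_p$ equals $\partial_p$ plus derivatives of order at least $3$. Hence $\Delta_p\Delta_q=\partial_p\partial_q$ on polynomials of degree at most $3$. Applying $(*)$ to $g$ gives
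\[
|H-\partial^af|\le C\rho^\beta .
\]
The operator $\Delta_p\Delta_q$ annihilates affine functions. Applying $(*)$ to the second derivatives of $g$ therefore bounds every second partial derivative of $H$ by $C\rho^{\beta-2}$. Since $Z_i$ is centred and independent of $S_{i-1}$,
\[
|\E H(S_n)-H(S_0)|\le\sum_{i\le n}|\E[H(S_i)-H(S_{i-1})]|\le C\rho^{\beta-2}\sum_i\E\|Z_i\|^2\le C\rho^\beta .
\]
As $\partial^af(S_0)=0$, we obtain $A_j\le C\rho^\beta$.

\emph{Case 2: $s-j\ge2$.} Expand $\partial^af(S_i)$ around $S_{i-1}$ by $(*)$. The linear term has mean zero. By independence, the mean of the term of degree $l$ is at most $A_{j+l}\E\|Z_i\|^l$ in absolute value. Summing over $i$ yields
\[
A_j\le\sum_{l=2}^{r-j}A_{j+l}\rho^l+\rho^{s-j}\le C\rho^{s-j}.
\]
The theorem is the case $j=0$.
\end{proof}

\subsection{Weak error expansion along dynamics}

For $x=(x_1,\dots,x_M)\in(\R^d)^M$ and a probability vector $w$, consider the weighted system
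\begin{equation}\label{ws}
dX^j_t=b(X^j_t,\mu^w_t)\,dt+\sigma(X^j_t,\mu^w_t)\,dW^j_t,\qquad X^j_0=x_j,\qquad\mu^w_t=\sum_jw_j\delta_{X^j_t},
\end{equation}
and set $\Psi(x,w)=\E\Phi(\mu^w_T)$. Particles of weight zero have no effect on $\Psi$. We parametrise the weights by $u\in\R^M_+\setminus\{0\}$ through
\[
\lambda_j=1+|x_j|,\qquad\ell(u)=\sum_j\frac{u_j}{\lambda_j},\qquad w_j(u)=\frac{u_j}{\lambda_j\ell(u)} .
\]
Time-uniform bounds will use the following optional assumption.

\medskip
\noindent(D) For all $x,y,\mu$, one has $y\cdot\partial_xb(x,\mu)y\le-\kappa_0|y|^2$. Here $\kappa_0$ is the constant fixed in Section \ref{sec3}, which depends only on $s$, $d$ and $L=\sup|\pmu b|+\sup|\partial_x\sigma|+\sup|\pmu\sigma|$.

\begin{theorem}[Regularity in the weights]\label{reg}
Let $s\ge2$ and $b,\sigma,\Phi\in\cC^s$.
\begin{enumerate}
\item[(i)] $|\Psi(x,w)|\le C\sum_jw_j\lambda_j$ and $|\Psi(x,w)-\Psi(x',w)|\le C\sum_jw_j|x_j-x_j'|$.
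\item[(ii)] Suppose that $U=\{u\in\R^M_+:\ell(u)\ge\frac12,\ \|u\|\le K\}$ has non-empty interior. Then $F(u)=\Psi(x,w(u))$ belongs to $C^r(U)$, with $|\partial^aF|\le C$ for $|a|\le r$ and
\[
|\partial^aF(u)-\partial^aF(u')|\le C\|u-u'\|^\alpha\qquad\text{for }|a|=r .
\]
\end{enumerate}
The constants do not depend on $M$, $x$, $x'$ or $w$; in (ii) they depend on $K$. Under \textup{(D)} they do not depend on $T$.
\end{theorem}

Section \ref{sec3} contains the proof. We first derive the expansion from it.

\begin{theorem}[Dynamic case]\label{dyn}
Let $s\ge2$ and $b,\sigma,\Phi\in\cC^s$, and assume \Ts. Then \eqref{exp} holds for some $C_j$ with $|C_j|\le C$. Under \textup{(D)}, $C$ does not depend on $T$.
\end{theorem}

\begin{proof}
Let $\Psi_N$ denote $\Psi$ with $N$ equal weights, and put $e_N(\nu)=\int\Psi_N\,d\nu^{\otimes N}$. Then $\E\Phi(\mu^N_T)=e_N(\mu_0)$, and Theorem \ref{reg}(i) gives
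\begin{equation}\label{stab}
|e_N(\nu)-e_N(\nu')|\le CW_1(\nu,\nu').
\end{equation}

\emph{Step 1: the reservoir.} Fix an integer $R\ge1$. By \Ts, $\bP(|\xi|\ge t)\le Ct^{-1-s/2}$. Projecting $\xi$ on the ball of radius $R$ therefore moves it by at most $CR^{-s/2}$ in $L^1$. Apply the law of large numbers to the projected variable. We find $M\ge R^{3+s/2}$ and points $|x_j|\le R$ such that $\nu=\frac1M\sum_j\delta_{x_j}$ satisfies
\begin{equation}\label{nu}
W_1(\nu,\mu_0)\le CR^{-s/2},\qquad m_t:=\frac1M\sum_j\lambda_j^t\le2\,\E(1+|\xi|\wedge R)^t
\end{equation}
for $t\in\{1,\dots,r\}\cup\{2,s\}$. For these $t$,
\begin{equation}\label{mom}
m_t\le C\ \ \big(t\le\max(k,2)\big),\qquad m_s\le CR^{s/2-1},\qquad m_t\le CR^{t-1-s/2}\ \ (t\ge k+1).
\end{equation}
The first two bounds follow from the tail estimate if $s>2$, and from $\xi\in L^2$ if $s=2$. The third follows from \Ts{} and $1+|\xi|\wedge R\le2R$.

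Choose $K\ge m_1+2$ independent of $R$. The point $y=(\lambda_j/M)_j$ has $\ell(y)=1$ and $\|y\|=m_1$, so it is interior to $U$. Take smooth functions $\chi_1,\chi_2:\R\to[0,1]$ such that $\chi_1=0$ below $\frac23$, $\chi_1=1$ above $1$, $\chi_2=1$ below $K-1$, and $\chi_2=0$ above $K-\frac12$. Set
\[
f(u)=\chi_1(\ell(u))\,\chi_2(\|u\|)\,F(u),
\]
extended by zero to $\R^M_+$. On $\R^M_+$, both $\ell$ and $\|\cdot\|$ are linear with coefficients in $[0,1]$. Hence $f$ obeys the bounds of Theorem \ref{reg}(ii) on all of $\R^M_+$.

\emph{Step 2: sampling.} Let $R\le N\le2kR$. Let $J_1,\dots,J_N$ be independent and uniform on $\{1,\dots,M\}$, and put
\[
Y_i=\lambda_{J_i}e_{J_i}/N,\qquad S=\sum_iY_i .
\]
Then $\E S=y$, $\ell(S)=1$, $w(S)=\frac1N\sum_ie_{J_i}$ and $1\le\|S\|\le2R$. Moreover $e_N(\nu)=\E\Psi_N(x_{J_1},\dots,x_{J_N})$.

If the $J_i$ are distinct and $\|S\|\le K-1$, then $f(S)=\Psi_N(x_{J_1},\dots,x_{J_N})$. In all cases, both quantities are bounded by $C\|S\|$. On $\{\|S\|>K-1\}$ we have $\|S\|\le K\big|\|S\|-m_1\big|^s$. Rosenthal's inequality for the scalar sum $\|S\|$ and \eqref{mom} now give
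\[
|e_N(\nu)-\E f(S)|\le C\frac{RN^2}{M}+C\Big(\frac{m_2}N\Big)^{s/2}+C\frac{m_s}{N^{s-1}}\le CR^{-s/2}.
\]
By \eqref{mom}, Theorem \ref{static} applies with $\rho=CR^{-1/2}$. Combining it with \eqref{stab} and \eqref{nu}, we get
\[
|e_N(\mu_0)-\E P(S)|\le CR^{-s/2},
\]
where the Taylor polynomial $P$ of $f$ at $y$ does not depend on $N$.

\emph{Step 3: a local polynomial.} Write $S-y=\frac1N\sum_i\zeta_i$, with $\zeta_i=\lambda_{J_i}e_{J_i}-y$ centred and i.i.d. Grouping equal indices gives
\[
\E P(S)=f(y)+\sum_{l=2}^r\frac1{l!}\sum_\pi\frac{N(N-1)\cdots(N-|\pi|+1)}{N^l}\,c_\pi .
\]
Here $\pi$ runs over the partitions of $\{1,\dots,l\}$ without singletons. The number $c_\pi$ is the mean of the multilinear form $D^lf(y)$ evaluated with one independent copy of $\zeta_1$ per block. It does not depend on $N$, and $|c_\pi|\le C\prod_{B\in\pi}m_{|B|}$.

The term indexed by $\pi$ involves only powers $N^{-j}$ with $j\ge l-|\pi|$. If all blocks have size at most $k$, then $|c_\pi|\le C$, and the powers with $j\ge k$ contribute $O(R^{-s/2})$. If some block is larger, then \eqref{mom} bounds the whole term by
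\[
C\prod_{B\in\pi}R^{1-|B|}m_{|B|}\le CR^{-s/2}.
\]
So there are numbers $c_j(R)$, bounded by $C$, with
\begin{equation}\label{local}
\Big|e_N(\mu_0)-\sum_{j=0}^{k-1}\frac{c_j(R)}{N^j}\Big|\le CR^{-s/2}\qquad(R\le N\le2kR).
\end{equation}

\emph{Step 4: gluing.} Compare \eqref{local} for $R$ and $2R$ at the $k$ points $N=2R,4R,\dots,2kR$. Inverting a fixed Vandermonde matrix gives
\[
|c_j(R)-c_j(2R)|\le CR^{j-s/2}.
\]
Since $j\le k-1<s/2$, the sequence $c_j(2^n)$ has a limit $C_j$, and $|c_j(2^n)-C_j|\le C2^{n(j-s/2)}$. Given $N$, use \eqref{local} with $R=2^n\le N<2^{n+1}$ to obtain
\[
\Big|e_N(\mu_0)-\sum_{j=0}^{k-1}\frac{C_j}{N^j}\Big|\le CN^{-s/2}.
\]
For Lipschitz coefficients and $\xi\in L^2$, classical propagation of chaos states that $\E W_2(\mu^N_T,\mu_T)^2\to0$ \cite[Vol.~II, Th.~2.12]{CD}. Hence $C_0=\Phi(\mu_T)$. All the constants above depend on $T$ only through Theorem \ref{reg}.
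\end{proof}

\begin{remark}
Neither this proof nor Section \ref{sec3} changes if a fixed set of coordinates of the Brownian motions is shared by all particles. Theorem \ref{dyn} thus also holds with a common noise $W^0$. The limit is then $C_0=\E\Phi(\mathrm{Law}(X_T\mid W^0))$, by the same theorem of \cite{CD}.
\end{remark}

\subsection{Weak error below two derivatives}

In this subsection $1<s<2$, so $\alpha=s-1$. Put $B_n=[-2^n,2^n)^d$, $G_0=B_0$ and $G_n=B_n\setminus B_{n-1}$ for $n\ge1$, and define
\[
\Lambda(\mu)=1+\sum_{n\ge1}2^{ns}\mu(G_n)^{s/2}.
\]

\begin{lemma}\label{dyadic}
Let $f:\cP_2\to\R$ have $\cC^s$ bounds at most $1$ on its derivatives. If $\hat\mu_N$ is the empirical measure of $N$ samples from $\mu$, then
\[
|\E f(\hat\mu_N)-f(\mu)|\le C_{s,d}\,\Lambda(\mu)\,\eps_N .
\]
\end{lemma}

\begin{proof}
By \eqref{lfd} and Kantorovich duality,
\begin{equation}\label{tay}
\Big|f(\nu')-f(\nu)-\int\frac{\delta f}{\delta m}(\nu,v)\,(\nu'-\nu)(dv)\Big|\le CW_1(\nu,\nu')^s .
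\end{equation}
Moving the mass outside $B_{n_0}$ to the origin does not increase $\Lambda$, and $f$ is $W_1$-Lipschitz. Letting $n_0\to\infty$ at the end, we may assume that $\mu(B_{n_0})=1$.

For a finite partition $\mathcal Q$ of $B_{n_0}$, let $N_Q$ be the number of samples in the cell $Q$. Ignoring null cells, put
\[
\nu_{\mathcal Q}=\sum_{Q\in\mathcal Q}\frac{N_Q}N\,\mu(\cdot\mid Q).
\]
The trivial partition gives $\mu$, and $W_1(\nu_{\mathcal Q},\hat\mu_N)$ is at most the mesh of $\mathcal Q$. Splitting one cell $Q$ into at most $2^d$ pieces $Q_i$ adds to $\nu_{\mathcal Q}$ the signed measure
\[
\frac1N\sum_iD_i\,\mu(\cdot\mid Q_i),\qquad D_i=N_{Q_i}-N_Q\,\mu(Q_i\mid Q).
\]
Given the counts of $\mathcal Q$, each $D_i$ is centred with variance at most $N_Q\,\mu(Q_i\mid Q)$. By \eqref{tay}, the split changes $\E f(\nu_{\mathcal Q})$ by at most
\[
C\,\mathrm{diam}(Q)^sN^{-s}\sum_i\E|D_i|^s .
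\]

First split $B_n$ into $B_{n-1}$ and $G_n$, for $n=n_0,\dots,1$. Here $D_1=-D_2$, so each split costs at most $C2^{ns}(\mu(G_n)/N)^{s/2}$.

Next refine each $G_n$ along the dyadic subcubes of $B_n$. Generation $j$ has at most $2^{jd}$ cells, of diameter at most $C2^{n-j}$. For each of them,
\[
\E|D_i|^s\le\E N_Q^{s/2}\le\min\{(N\mu(Q))^{s/2},\,N\mu(Q)\}.
\]
By concavity, generation $j$ costs at most
\[
C2^{(n-j)s}N^{-s}\mu(G_n)^{s/2}\min\{2^{jd(1-s/2)}N^{s/2},\,N\}.
\]
Use the first entry of the minimum when $2^{jd}\le N$ and the second otherwise. The sum over $j$ is at most $C2^{ns}\mu(G_n)^{s/2}\eps_N$. Summing over $n$ finishes the proof.
\end{proof}

\begin{theorem}\label{low}
Let $1<s<2$ and $b,\sigma,\Phi\in\cC^s$, and assume \Ts. Then $|\cE_N|\le C\eps_N$.
\end{theorem}

\begin{proof}
Let $\bar X^i$ solve \eqref{mkv} with input $\omega_i$. Put $\bar\mu_t=\frac1N\sum_i\delta_{\bar X^i_t}$ and $D^i=X^i-\bar X^i$. Let $f$ be $\Phi$ or a coordinate of $b$ or $\sigma$. For a function $g(x,\mu,v)$, write $\hat g_t(x,v)=\E g(x,\bar\mu_t,v)$. Note that $N^{-1}\le N^{-s/2}\le\eps_N\le C$.

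\emph{Step 1: bias.} Condition \Ts{} gives $\Lambda(\mu_0)<\infty$. By linear growth, $\E[|X_t|^4\mid\xi]\le C(1+|\xi|)^4$. Markov's inequality then gives
\[
\mu_t(G_n)\le C\sum_l\mu_0(G_l)\min\{1,2^{4(l-n)}\}.
\]
Since $z\mapsto z^{s/2}$ is subadditive, $\Lambda(\mu_t)\le C\Lambda(\mu_0)$ on $[0,T]$. By Lemma \ref{dyadic},
\begin{equation}\label{bias}
\sup_{t,x}|\hat f_t(x)-f(x,\mu_t)|\le C\eps_N .
\end{equation}

\emph{Step 2: fluctuations.} Suppose that $g$ is $\gamma$-H\"older in $\mu$ for $W_1$, with $\gamma\in\{\alpha,1\}$ and a constant $C'$ uniform in $(x,v)$. We claim that
\begin{equation}\label{conc}
\|g(\bar X^1_t,\bar\mu_t,\bar X^j_t)-\hat g_t(\bar X^1_t,\bar X^j_t)\|_2\le CN^{-\gamma/2}.
\end{equation}
For fixed $(x,v)$ and $\theta=N^{-1/2}$, the function
\[
\mu\mapsto\inf_\nu\{g(x,\nu,v)+C'\theta^{\gamma-1}W_1(\mu,\nu)\}
\]
is within $C'\theta^\gamma$ of $g$ and is $C'\theta^{\gamma-1}$-Lipschitz. By the Efron--Stein inequality, its value at $\bar\mu_t$ has standard deviation at most $C\theta^\gamma$. This proves the bound for deterministic $(x,v)$. Replacing particles $1$ and $j$ in $\bar\mu_t$ by independent copies moves $\bar\mu_t$ by a $W_1$ distance of $L^2$ norm $O(1/N)$, and \eqref{conc} follows.

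The same replacement and \eqref{bias} give
\begin{equation}\label{cb}
\big\|\E[f(\bar X^1_t,\bar\mu_t)\mid\omega_1]-f(\bar X^1_t,\mu_t)\big\|_2\le C\eps_N .
\end{equation}
By \eqref{bias} and \eqref{conc}, $\|f(\bar X^1_t,\bar\mu_t)-f(\bar X^1_t,\mu_t)\|_2\le C\eta$, where $\eta=N^{-1/2}+\eps_N$. Exchangeability and the inequalities of Doob and Gronwall yield
\[
\Big\|\sup_{t\le T}|D^i_t|\Big\|_2\le C\eta .
\]

Let $\tilde X^j$ and $\tilde\mu^N$ be obtained from \eqref{ps} by replacing $\omega_1$ with an independent copy. Since $\|X^1_t\|_2\le C$, we have $\|W_1(\mu^N_t,\tilde\mu^N_t)\|_2\le C/N+\|X^2_t-\tilde X^2_t\|_2$. Gronwall's lemma gives
\begin{equation}\label{infl}
\|X^j_t-\tilde X^j_t\|_2+\|W_1(\mu^N_t,\tilde\mu^N_t)\|_2\le C/N\qquad(j\ne1).
\end{equation}
This last bound uses only $\xi\in L^2$ and the $W_1$-Lipschitz property of $b,\sigma$.

\emph{Step 3: linearisation.} Call a process $\cR$ \emph{negligible} if
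\[
\E\Big(\int_0^T\cR_t^2\,dt\Big)^{1/2}+\sup_t\E|\cR_t|\le C\eps_N .
\]
This property is preserved by averaging and, by Minkowski's inequality, by $\E[\,\cdot\mid\omega_1]$. We have $\eta^s+\eta N^{-\alpha/2}\le C\eps_N$. Hence $|D^j|^s$ is negligible. By the Cauchy--Schwarz inequality, so is $H|D^j|$ whenever $\sup_t\|H_t\|_2\le CN^{-\alpha/2}$.

Apply \eqref{chain} along $\bar X^i+\tau D^i$, $\tau\in[0,1]$. Freezing the derivatives of $f$ at $\tau=0$ costs at most $C(|D^1|^s+\frac1N\sum_j|D^j|^s)$. Then replace these derivatives by their means, using \eqref{conc} with $\gamma=\alpha$. Up to a negligible process,
\[
f(X^1_t,\mu^N_t)-f(\bar X^1_t,\bar\mu_t)=\widehat{\partial_xf}_t(\bar X^1_t)\cdot D^1_t+\frac1N\sum_j\widehat{\pmu f}_t(\bar X^1_t,\bar X^j_t)\cdot D^j_t .
\]

Put $Z_t=\E[D^1_t\mid\omega_1]$ and condition this identity on $\omega_1$. The first term becomes at most $C|Z_t|$. The summand $j=1$ is negligible. For $j\ne1$, \eqref{infl} lets us replace $D^j$ by $\tilde X^j-\bar X^j$ at a negligible cost. The pair $(\bar X^j,\tilde X^j-\bar X^j)$ is independent of $\omega_1$ and has the law of $(\bar X^1,D^1)$. The conditional mean of that summand is therefore $\E[\widehat{\pmu f}_t(x,\bar X^1_t)\cdot Z_t]$ evaluated at $x=\bar X^1_t$, which is at most $C\E|Z_t|$. Adding \eqref{cb}, we find a negligible $\cR$ with
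\begin{equation}\label{lin}
\big|\E[f(X^1_t,\mu^N_t)-f(\bar X^1_t,\mu_t)\mid\omega_1]\big|\le C\big(|Z_t|+\E|Z_t|\big)+\cR_t .
\end{equation}

\emph{Step 4: conclusion.} Integrate out $\omega_2,\dots,\omega_N$ in the equation for $D^1$, using the stochastic Fubini theorem. Then $Z$ is an It\^o process driven by $W^1$, with $Z_0=0$ and coefficients bounded by the right-hand side of \eqref{lin}. Let $z(t)=\E\sup_{u\le t}|Z_u|<\infty$. The Burkholder--Davis--Gundy and Cauchy--Schwarz inequalities give
\[
z(t)\le C\,\E\Big(\int_0^t(|Z_u|+\E|Z_u|)^2du\Big)^{1/2}+C\eps_N\le Cz(t)^{1/2}\Big(\int_0^tz(u)\,du\Big)^{1/2}+C\eps_N .
\]
By Young's inequality and Gronwall's lemma, $z(T)\le C\eps_N$. Take expectations in \eqref{lin} with $f=\Phi$ and $t=T$.
\end{proof}

\subsection{The main result and its optimality}

Theorems \ref{dyn} and \ref{low} together give the following statement.

\begin{theorem}[\textbf{Full expansion}]\label{main}
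Let $s>1$ and $k=\lceil s/2\rceil$. Suppose that $b,\sigma,\Phi\in\cC^s$ and that \Ts{} holds. Then there are constants $C_1,\dots,C_{k-1},C$ such that, for all $N\ge1$,
\[
\Big|\E\Phi(\mu^N_T)-\Phi(\mu_T)-\sum_{j=1}^{k-1}\frac{C_j}{N^j}\Big|\le C\eps_N .
\]
If $s\ge2$ and \textup{(D)} holds, then $C$ can be taken independent of $T$. In particular, \eqref{cst} holds whenever $b,\sigma,\Phi\in\cM_{2k}$ and $\E|\xi|^{k+1}<\infty$.
\end{theorem}

\begin{theorem}[\textbf{Optimality}]\label{opt}
Let $s>1$ and $d\ge1$.
\begin{enumerate}
\item[(i)] Let $b=\sigma=0$. If $\cE_N=\sum_{j=1}^{k-1}C_jN^{-j}+O(N^{-s/2})$ for every $\Phi\in\cC^s$, then $\xi$ satisfies \Ts.
\item[(ii)] There are a bounded $\xi$ and $b,\sigma,\Phi\in\cC^s$ such that, for $T=1$, no polynomial in $1/N$ approximates $\cE_N$ within $o(N^{-s/2})$. If $d\ge2$, any two of $b,\sigma,\Phi$ can be taken in $\bigcap_n\cM_n$.
\item[(iii)] Let $s<2$, $b=\sigma=0$, and let $\xi$ be uniform on $[0,1]^d$. The supremum of $|\cE_N|$ over the unit ball of $\cC^s$ is at least $c\,\eps_N$, with $c>0$ independent of $N$.
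\item[(iv)] For each integer $k\ge1$, there are a bounded $\xi$ and $\Phi\in\cM_{2k-1}$ such that $\cE_N\sim cN^{-k+1/4}$ for $b=\sigma=0$, with $c>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal N$ be a standard normal variable and $\Sigma_N$ a sum of $N$ independent uniform signs.

(i) Suppose first that $s\ge2$. Put $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\varphi(t)=\E e^{-t\langle\xi\rangle}$. The functional $\Phi(\mu)=\exp(-\int\langle x\rangle\,d\mu)$ belongs to every $\cM_n$, and $\E\Phi(\mu^N_0)=\varphi(1/N)^N$. Take $N$th roots in the assumed expansion, whose constant term is positive. We get
\[
\varphi(1/N)=Q(1/N)+O(N^{-1-s/2})
\]
for a polynomial $Q$ of degree at most $k$ with $Q(0)=1$. If $(k+1)!$ divides $n$, then $j/n$ is the reciprocal of an integer for $1\le j\le k+1$. Differences of order $k+1$ annihilate $Q$, so
\[
\E\big(1-e^{-\langle\xi\rangle/n}\big)^{k+1}=\sum_{j=0}^{k+1}(-1)^j\binom{k+1}j\varphi(j/n)=O(n^{-1-s/2}).
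\]
Since $1-e^{-t}\ge(t\wedge1)/2$, this gives \Ts{} along such $n$, and then for all $R$ by monotonicity.

Now let $s<2$. Take a smooth $\phi:\R^d\to[0,1]$ which is $0$ on $\{|x|\le1\}$ and $1$ on $\{|x|\ge2\}$. Set
\[
\phi_n(x)=2^n\phi(2^{-n}x),\qquad h(u)=s\int_0^{|u|}(t\wedge1)^\alpha dt,\qquad\Phi(\mu)=\sum_{n\ge0}h\Big(\int\phi_n\,d(\mu-\mu_0)\Big).
\]
The series converges because $\sum_n\phi_n(x)\le2|x|$. The gradients $\nabla\phi_n$ are uniformly bounded and Lipschitz, and at most one is non-zero at each point. Since $h'$ is bounded and $\alpha$-H\"older, $\Phi\in\cC^s$. By the central limit theorem and Fatou's lemma,
\[
\liminf_N N^{s/2}\cE_N\ge\E|\mathcal N|^s\sum_n\big(\mathrm{Var}\,\phi_n(\xi)\big)^{s/2}.
\]
Finally, $\mathrm{Var}\,\phi_n(\xi)\ge4^n\,\bP(|\xi|\le2^n)\,\bP(|\xi|\ge2^{n+1})$, so finiteness of the sum implies \Ts.

(ii) Let $\xi=(\pm1,0,\dots,0)$ with equal probabilities. Let $h$ be compactly supported and smooth away from $0$, with $|h|\le\frac14$ and $h(u)=c|u|^s\cos(\log|u|)$ on $[-1,1]$, where $c>0$. Then $h^{(r)}$ is $\alpha$-H\"older, so $H(\mu)=h(\int x_1\,d\mu)$ is in $\cC^s$. Consider three models, in which all unlisted coefficients vanish:
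\begin{itemize}
\item $\Phi=H$;
\item $b_2=H$ and $\Phi(\mu)=\int x_2\,d\mu$;
\item $\sigma_{22}=\big(-2\log(\frac12+H)\big)^{1/2}$ and $\Phi(\mu)=\int\cos x_2\,d\mu$.
\end{itemize}
In each model the first coordinates do not move, and
\[
\cE_N=\E h(\Sigma_N/N)=cN^{-s/2}\Big(\mathrm{Re}\big[N^{-\mathrm i/2}\,\E|\mathcal N|^{s+\mathrm i}\big]+o(1)\Big).
\]
Here $\E|\mathcal N|^{s+\mathrm i}=2^{(s+\mathrm i)/2}\,\Gamma(\frac{s+1+\mathrm i}2)/\sqrt\pi\ne0$. Thus $N^{s/2}\cE_N$ is bounded and does not converge. For a polynomial $Q$, the sequence $N^{s/2}Q(1/N)$ converges whenever it is bounded. This proves (ii).

(iii) Take a smooth $\phi$ supported in $(0,1)^d$, with $\int\phi=0$ and $\int\phi^2=1$. For a dyadic cube $Q=c_Q+[0,2^{-j})^d$ of generation $j$ in $[0,1)^d$, put $\phi_Q(x)=2^{-j}\phi(2^j(x-c_Q))$. With $\theta_j=2^{-j(1+d/2)}N^{-1/2}$ and $h(u)=1-e^{-u^2}$, define
\[
\Phi(\mu)=\sum_{j:\,2^{jd}\le N}\theta_j^s\sum_{Q\text{ of generation }j}h\Big(\theta_j^{-1}\int\phi_Q\,d\mu\Big).
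\]
Within one generation the $\phi_Q$ have disjoint supports. Also $2^j\le\theta_j^{-1}$. So generation $j$ contributes to $\pmu\Phi(\mu,v)$ a function bounded by $C\theta_j^\alpha$ and $C\theta_j^{\alpha-1}$-Lipschitz for $|\cdot|+W_1$. As $0<\alpha<1$ and the $\theta_j\le1$ form a geometric sequence,
\[
\sum_j\theta_j^\alpha\le C,\qquad\sum_j\min\{\theta_j^\alpha,\theta_j^{\alpha-1}\delta\}\le C\delta^\alpha\quad(\delta>0).
\]
Since $\Phi(\mu_0)=0$, the $\cC^s$ norm of $\Phi$ is bounded independently of $N$.

The variable $\zeta=\theta_j^{-1}\int\phi_Q\,d\mu^N_0$ has $\E\zeta^2=1$ and $\E\zeta^4\le3+2^{jd}N^{-1}\int\phi^4\le C$. By the Paley--Zygmund inequality, $\E h(\zeta)\ge c$. Hence $\cE_N\ge c\sum_j2^{jd}\theta_j^s=c\,\eps_N$.

(iv) Let $\xi=(\pm\frac\pi2,0,\dots,0)$ with equal probabilities, and set
\[
\phi(x)=(\sin x_1,\cos^2x_1),\qquad z(\mu)=\int\phi\,d\mu,\qquad\Phi(\mu)=|z(\mu)|^{2k-1/2}.
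\]
Then $\cE_N=\E|\Sigma_N/N|^{2k-1/2}\sim cN^{-k+1/4}$.

Each derivative of $\Phi$ of order at most $2k-1$ is a derivative of $|z|^{2k-1/2}$ of order at most $2k-1$, evaluated at $z(\mu)$ and contracted with derivatives of $\phi$. The map $z$ is bounded and Lipschitz. It therefore suffices to show that $g(z(\mu))$ is $W_2$-Lipschitz when $g$ is homogeneous of degree $\frac12$ and smooth away from $0$. Such a $g$ satisfies
\[
|g(z)-g(z')|\le\frac{C|z-z'|}{(|z|+|z-z'|)^{1/2}} .
\]
Let $z=z(\mu)$, $z'=z(\nu)$ and $\delta=W_2(\mu,\nu)$. Since $|\nabla\phi|^2\le5\cos^2x_1$, Taylor's formula along an optimal coupling gives $|z-z'|\le C(|z|^{1/2}\delta+\delta^2)$. Considering separately $|z|\ge\delta^2$ and $|z|<\delta^2$, we obtain $|g(z)-g(z')|\le C\delta$.
\end{proof}

\section{Proof of Theorem \ref{reg}}\label{sec3}

\noindent\emph{\textbf{Framework of analysis.}} We prove the bounds for the Euler scheme of \eqref{ws} with step $h=T/n_0$,
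\begin{equation}\label{euler}
X^j_{n+1}=X^j_n+h\,b(X^j_n,\mu_n)+\sigma(X^j_n,\mu_n)\Delta W^j_n,\qquad\mu_n=\sum_iw_i\delta_{X^i_n},
\end{equation}
and let $h\to0$ at the end. By Lemma \ref{calc}(ii) and induction on $n$, each $X^j_n$ is pathwise of class $C^r$ in $u$ when $w=w(u)$. Let $\kappa\in\R$ be such that $y\cdot\partial_xb\,y\le-\kappa|y|^2$ everywhere. All our estimates come from the following lemma.

\begin{lemma}\label{gron}
Let $q\ge2$ and $c\ge0$, let $Y^j_0\in\R^d$ be deterministic, and suppose that
\[
Y^j_{n+1}=Y^j_n+h(A^j_nY^j_n+\beta^j_n)+\gamma^j_n\Delta W^j_n .
\]
Assume that $A^j_n,\beta^j_n,\gamma^j_n$ are measurable at time $nh$, that $A^j_n$ is an average of values of $\partial_xb$, and that
\[
\|\beta^j_n\|_q+\|\gamma^j_n\|_q\le L\Big(\|Y^j_n\|_q+\sum_iw_i\|Y^i_n\|_q\Big)+c .
\]
Then, for small $h$ and $nh\le T$,
\[
\|Y^j_n\|_q\le C\Big(|Y^j_0|+\sum_iw_i|Y^i_0|+c\Big).
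\]
There is $\kappa(q,d,L)$ such that $C$ does not depend on $T$ when $\kappa\ge\kappa(q,d,L)$.
\end{lemma}

\begin{proof}
We use the following standard inequality (see \cite{Pi}): if $\E[V\mid Y]=0$, then
\[
\|Y+V\|_q^2\le\|Y\|_q^2+(q-1)\|V\|_q^2 .
\]
It holds because $t\mapsto\|Y+tV\|_q^2$ has derivative zero at $0$ and second derivative at most $2(q-1)\|V\|_q^2$.

We may assume $c>0$. Put $\eta_j=|Y^j_0|+\sum_iw_i|Y^i_0|+c$ and $z_n=\max_j\|Y^j_n\|_q/\eta_j$, so $z_0\le1$. Since $\sum_iw_i\eta_i\le2\eta_j$, we have $\|\beta^j_n\|_q+\|\gamma^j_n\|_q\le\eta_j(3Lz_n+1)$. Also $|(I+hA^j_n)y|\le(1-\kappa h+Ch^2)|y|$. Therefore
\[
z_{n+1}^2\le\big((1-\kappa h+Ch^2)z_n+h(3Lz_n+1)\big)^2+c_{q,d}\,h\,(3Lz_n+1)^2 .
\]
Set $2\kappa(q,d,L)=6L+18c_{q,d}L^2+3$. For small $h$, the right-hand side is at most
\[
\big(1+(2\kappa(q,d,L)-2\kappa-1)h\big)z_n^2+Ch .
\]
Both assertions follow by iteration.
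\end{proof}

We use only the exponents $q_l=2(r+1)^{r+1-l}$, $0\le l\le r+1$. The constant in (D) is $\kappa_0=\max_l\kappa(q_l,d,L)$. The time index $n$ is omitted from now on.

\medskip
\noindent\emph{\textbf{Growth and stability.}} Write $b(X^j,\mu)=AX^j+b(0,\mu)$ with $A=\int_0^1\partial_xb(\tau X^j,\mu)\,d\tau$. Lemma \ref{gron} applies to $Y^j=X^j$ and gives
\[
\|X^j\|_{q_0}\le C\Big(\lambda_j+\sum_iw_i\lambda_i\Big).
\]
In the same way it applies, with $c=0$, to the difference of the schemes started from $x$ and $x'$. It bounds the $L^2$ norm of the $j$th difference by $C(|x_j-x_j'|+\sum_iw_i|x_i-x_i'|)$. Since $\Phi$ is $W_1$-Lipschitz, part (i) holds for the scheme.

From now on, $w=w(u)$ with $u\in U$. We have $\lambda_jw_j=u_j/\ell(u)$, where $\ell\ge\frac12$ and $|\partial_p\ell|\le1$. By Leibniz's rule and the bound above,
\begin{equation}\label{wb}
\sum_j\lambda_j|\partial^aw_j|\le C\quad(0\le|a|\le r+1),\qquad\|X^j\|_{q_0}\le C\lambda_j .
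\end{equation}

\medskip
\noindent\emph{\textbf{Derivatives in the weights.}} Let $f$ be $\Phi$ or a coordinate of $b$ or $\sigma$, and let $1\le|a|=l\le r$. Iterating \eqref{chain}, we write $\partial^a[f(X^j,\mu)]$ as a sum of at most $C_{l,d}$ terms of the form
\begin{equation}\label{term}
\sum_{i_1,\dots,i_m}\ \prod_{e=1}^m\partial^{a_e}w_{i_e}\prod_{e\in I}X^{i_e}\prod_{p=1}^{m'}\partial^{a'_p}X^{j_p}\int_{[0,1]^m}g(X^j,\mu,\tau_1X^{i_1},\dots,\tau_mX^{i_m})\,\theta(d\tau).
\end{equation}
In this expression:
\begin{itemize}
\item each $X$ outside $g$ stands for one coordinate, and $j_p\in\{j,i_1,\dots,i_m\}$;
\item $g$ is a derivative of $f$ of order between $1$ and $l$, and $\theta$ is a positive measure of mass at most $1$;
\item $I\subset\{1,\dots,m\}$, $|a_e|\ge1$ for $e\in I$, $|a'_p|\ge1$, and $\sum_e|a_e|+\sum_p|a'_p|=l$.
\end{itemize}
Indeed, this form is preserved by one more derivative. A derivative falling on an explicit factor raises the order of that factor; if the factor is $X^{i_e}$, then $e$ leaves $I$. A derivative falling on $g$ creates, by \eqref{chain}, either a factor $\partial X$, or a new index with the factor $w_i\partial X^i$, or a new index with the factor $\partial w_i\,X^i$.

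A derivative of $X$ of order $l$ arises only if all later derivatives fall on the factor created by the first one. Hence
\begin{equation}\label{split}
\partial^a[f(X^j,\mu)]=\partial_xf(X^j,\mu)\cdot\partial^aX^j+\sum_iw_i\,\pmu f(X^j,\mu,X^i)\cdot\partial^aX^i+\cR^j_a,
\end{equation}
where $\cR^j_a$ consists of terms \eqref{term} with all $|a'_p|<l$.

We prove by induction on $l$ that
\begin{equation}\label{der}
\|\partial^aX^j\|_{q_l}\le C\qquad(1\le|a|=l\le r).
\end{equation}
Besides the bounded integral, a term \eqref{term} has $|I|+m'\le r$ random factors. Each summation index carries at most one undifferentiated position, so \eqref{wb} absorbs the resulting weight $\lambda_{i_e}$. The inequalities of Minkowski and H\"older and the induction hypothesis give $\|\cR^j_a\|_{q_l}\le C$. Differentiate \eqref{euler} and use \eqref{split}. Lemma \ref{gron} applies to $Y^j=\partial^aX^j$, with $Y^j_0=0$ and $c=C$, and yields \eqref{der}.

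\medskip
\noindent\emph{\textbf{The H\"older estimate.}} Let $u,u'\in U$ and $\delta=\|u-u'\|\le2K$, and write $[Y]=Y(u)-Y(u')$. Since $U$ is convex, \eqref{wb} and \eqref{der} give
\[
\sum_i\lambda_i|[\partial^aw_i]|\le C\delta\quad(|a|\le r),\qquad\|[\partial^aX^i]\|_{q_r}\le C\delta\quad(0\le|a|<r).
\]
Moreover,
\[
W_1(\mu(u),\mu(u'))\le\sum_iw_i(u)|[X^i]|+\sum_i|[w_i]|\,|X^i(u')|,
\]
and the right-hand side has $L^{q_r}$ norm at most $C\delta$. By Lemma \ref{calc}(i), the increment of each integral in \eqref{term} has $L^{q_r}$ norm at most $C\delta^\alpha$.

Let $|a|=r$, and expand the increment of \eqref{split} one factor at a time. Each product has at most $r+1=q_r/2$ random factors, so
\[
\big[\partial^a[f(X^j,\mu)]\big]=\partial_xf\cdot[\partial^aX^j]+\sum_iw_i\,\pmu f\cdot[\partial^aX^i]+\tilde\cR^j_a,\qquad\|\tilde\cR^j_a\|_2\le C\delta^\alpha,
\]
with the coefficients evaluated at $u$. Lemma \ref{gron}, with $q=2$ and $c=C\delta^\alpha$, gives $\|[\partial^aX^j]\|_2\le C\delta^\alpha$.

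\begin{proof}[Proof of Theorem \ref{reg}]
Take $f=\Phi$ in the preceding estimates. The derivatives of $u\mapsto\Phi(\mu_{n_0})$ up to order $r$ are pathwise continuous and bounded by $C$ in $L^2$. Those of order $r$ have increments at most $C\delta^\alpha$ in $L^2$. Uniform integrability allows differentiation under the expectation. Thus $F^h(u)=\E\Phi(\mu_{n_0})$ satisfies (ii), with a constant independent of $h$, $M$ and $x$, and also of $T$ under (D).

For fixed $M$ and $w$, \eqref{ws} is a finite-dimensional SDE with Lipschitz coefficients, so its Euler scheme converges in $L^2$. This proves (i) and shows that $F^h\to F$ pointwise. By the Arzel\`a--Ascoli theorem on the compact convex set $U$, a subsequence converges in $C^r(U)$. The limit $F$ inherits the bounds in (ii).
\end{proof}

\end{document}
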